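\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\def\cA{\mathscr{A}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cI{\mathscr{I}}
\def\cP{\mathscr{P}}
\def\cBG{\mathscr{BG}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf On the core of the closest balanced game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least square core of a cooperative game is the core of the closest
balanced game. It is known to be a singleton with probability tending to 1 as
the number $n$ of players grows, provided a concentration condition holds. This
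condition has not been verified for the random games used in simulations, and
we show that it fails for the uniform distribution on a cube. We then dispense
with it. For independent coalition values with an arbitrary common
distribution, arbitrary weights and any fixed worth of the grand coalition, we
prove that the probability of a non-singleton core is doubly exponentially
small, except in explicit degenerate cases where it equals 1. For uniform
values on $[-1,1]$, equal weights and $v(N)=0$, this probability is equivalent
to $\sqrt{2\pi}\binom n2(24/17)^{(n-3)/2}\,2^{-2^{n-1}}$. For the same values
we also treat the whole range of $v(N)$, and find a Gaussian transition at
$9n/16$. Lastly, the cone of balanced games has asymptotically $2^{2^n-2}$
faces, and the proportion of those containing a game with a non-singleton core
is equivalent to $\binom n2 2^{-2^{n-1}}$.
\end{abstract}

\section{Introduction}

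A cooperative game $v$ assigns a worth $v(S)$ to each coalition $S$ of a set
$N$ of $n$ players. Its core consists of the ways of sharing $v(N)$ that give
each coalition at least its worth. By the theorem of Bondareva \cite{bon63} and
Shapley \cite{sha67}, such a sharing exists exactly for the {\it balanced}
games. These form a polyhedral cone, described by Garcia-Segador, Grabisch and
Miranda \cite{ggm25}.

When the core is empty, the classical remedy is to lower all proper coalitions
by the same amount \cite{shsh66}. Garcia-Segador, Grabisch, Laplace Mermoud and
Miranda \cite{gglm26} proposed instead to replace $v$ by the closest balanced
game $v^*$ for a weighted Euclidean distance, and called the core of $v^*$ the
{\it least square core}. In their simulations, where $v(N)=0$ and the other
values are independent and uniform on $[-L,L]$, this set is almost always a
single point once $n\geq5$.

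Three results of \cite{gglm26} support this observation. First, almost all
facets of the cone contain only games with a singleton core. This comes from an
asymptotic count of minimal balanced collections, obtained independently by
Bludov and Zuev \cite{blzu25}. Second, the proportion $\varphi_n$ of faces
containing a game with a non-singleton core is at most $2^{-n^2+O(n\log n)}$.
Third, the probability $P_n$ that the core of $v^*$ is not a singleton tends to
0 under a condition called NEFPC, which requires that no face receives the
projection more than $2^{o(n^2)}$ times as often as the average face. This
condition is left as an assumption, even for the simulated model. We know of no
later work removing it, and this is the purpose of the present paper.

Our first result gives the true size of $\varphi_n$ (Theorem~\ref{th:faces}):
\[
\varphi_n\sim\binom n2 2^{-2^{n-1}}.
\]
It allows NEFPC to be replaced by a much weaker condition, which is optimal of
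its kind. We also show that NEFPC is false for games drawn uniformly from a
cube.

Our second result needs no concentration condition. For independent and
identically distributed values and fixed $v(N)$, we determine exactly when
$P_n\to0$, without any assumption on the distribution or on the weights
(Theorem~\ref{th:general}). The convergence is then doubly exponential.

Our third result is an asymptotic equivalent of $P_n$ for regular
distributions, with $v(N)=0$ and equal weights (Theorem~\ref{th:sharp}). For
the model simulated in \cite{gglm26} it reads
\begin{equation}\label{eq:uniform}
P_n\sim\sqrt{2\pi}\,\binom n2\Big(\frac{24}{17}\Big)^{(n-3)/2}\,2^{-2^{n-1}}.
\end{equation}

Finally, for uniform values and equal weights, we let $v(N)$ depend on $n$ in
an arbitrary way. The least square core remains a singleton until $v(N)$ comes
close to $9Ln/16$, where the game itself becomes balanced
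(Theorem~\ref{th:threshold}).

The plan is the following. Section~\ref{sec:basic} fixes the notation and
states the results that we borrow. Section~\ref{sec:faces} counts faces.
Section~\ref{sec:general} deals with arbitrary distributions,
Section~\ref{sec:sharp} with the equivalent of $P_n$, and
Section~\ref{sec:threshold} with the role of $v(N)$. Section~\ref{sec:conc}
concludes.

\section{Basic concepts}\label{sec:basic}

Let $N=\{1,\ldots,n\}$. A {\it game} is a map $v:2^N\to\RR$ with
$v(\varnothing)=0$. We put $\cP=2^N\setminus\{\varnothing,N\}$ and
$S^c=N\setminus S$, and call $\{S,S^c\}$, $S\in\cP$, a {\it complementary
pair}. We write $\one^S$ for the incidence vector of $S$,
$x(S)=\sum_{i\in S}x_i$, $t_+=\max(t,0)$, and $\|\cdot\|$ for the Euclidean
norm. Throughout the paper,
\[
M:=2^{n-2}.
\]

A vector $x\in\RR^n$ is {\it efficient} if $x(N)=v(N)$. The {\it core} $C(v)$
is the set of efficient vectors with $x(S)\geq v(S)$ for all $S\in\cP$, and
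$\cBG(n)$ is the cone of games with a nonempty core. A collection
$U\subseteq\cP$ is {\it balanced} if $\one^N$ is a combination of the vectors
$\one^S$, $S\in U$, with positive coefficients. The balanced collections are
the unions of minimal ones \cite{sha67}. The {\it rank} of $U$ is the rank of
its incidence vectors.

Let $\cF_n$ be the set of nonempty faces of $\cBG(n)$, let $\cF_n^{<n}$ be the
set of those containing a game with a non-singleton core, and let
$\varphi_n=|\cF_n^{<n}|/|\cF_n|$.

\begin{theorem}[\cite{ggm25}; {\cite[Section 5.2]{gglm26}}]\label{th:known1}
The facets of $\cBG(n)$ correspond to the minimal balanced collections in
$\cP$. Associate with a face the union $U$ of the collections whose facets
contain it. This is a bijection between $\cF_n$ and the families
$U\subseteq\cP$ that are balanced or empty. The face belongs to $\cF_n^{<n}$ if
and only if $U$ has rank less than $n$.
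\end{theorem}

Given weights $\gamma_S>0$, the {\it closest balanced game} $v^*$ is the unique
minimizer of $\sum_{S\in\cP}\gamma_S(v(S)-w(S))^2$ among the games
$w\in\cBG(n)$ with $w(N)=v(N)$. Put
\[
r_S(x)=(v(S)-x(S))_+,\qquad g(x)=\sum_{S\in\cP}\gamma_S\,r_S(x)^2 .
\]
The function $g$ is convex and continuously differentiable on $\RR^n$.

\begin{theorem}[{\cite[Section 3.3]{gglm26}}]\label{th:known2}
The core $C(v^*)$ is the set of minimizers of $g$ among efficient vectors. For
$x\in C(v^*)$ and $S\in\cP$ we have $v^*(S)=\min(v(S),x(S))$.
\end{theorem}

Thus $r_S:=r_S(x)=v(S)-v^*(S)$ does not depend on $x\in C(v^*)$. We call $r_S$
the {\it excess} of $S$, say that $S$ is {\it active} if $r_S>0$, and denote by
$\cA$ the family of active coalitions.

\begin{lemma}\label{lem:active}
\begin{enumerate}
\item[(i)] There is $\lambda\geq0$ such that
$\sum_{S\ni i}\gamma_Sr_S=\lambda$ for all $i\in N$. Hence $\cA$ is balanced or
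empty.
\item[(ii)] If $C(v^*)$ is not a singleton, there is $a\in\RR^n\setminus\{0\}$
with $a(N)=0$ and $a(S)=0$ for all $S\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Lagrange condition $\nabla g(x)=-2\lambda\one^N$. For (ii),
every $x\in C(v^*)$ satisfies $x(S)=v^*(S)$ on $\cA$, so we may take the
difference of two core elements.
\end{proof}

The Lagrange condition is already used in \cite{gglm26}, and the lemma is
analogous to Kohlberg's criterion for the nucleolus \cite{koh71}.

For a random game $v$, we denote by $P_n$ the probability that $C(v^*)$ is not
a singleton. Let $p_n(\cF)$ be the probability that $v^*$ lies in the relative
interior of the face $\cF$, and let $\kappa_n=|\cF_n|\max_{\cF}p_n(\cF)$. The
NEFPC condition is $\kappa_n=2^{o(n^2)}$. It is used in
\cite[Section 5.3]{gglm26} through the inequality
\begin{equation}\label{eq:kappa}
P_n\leq\varphi_n\kappa_n .
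\end{equation}

\section{Counting the faces}\label{sec:faces}

\subsection{Families of coalitions defined by a vector}

All our union bounds rest on the classical count of the cells of a hyperplane
arrangement \cite{buc43}. The arrangement of the hyperplanes $x(S)=0$ has been
used by Billera et al.\ \cite{bil12} to count maximal unbalanced families.

\begin{lemma}\label{lem:signs}
Fix $t\in\RR$. As $x$ ranges over $\RR^n$, the vector
$(\operatorname{sgn}(x(S)-t))_{S\subseteq N}$ takes at most $2^{n^2+3}$ values.
\end{lemma}

\begin{proof}
Let $\nu(h,d)$ be the largest number of sign vectors of $h$ affine functions on
$\RR^d$. When a function is added, a cell can be split only if it meets the new
hyperplane, and then into at most three parts. Hence
$\nu(h,d)\leq\nu(h-1,d)+2\nu(h-1,d-1)$, and by induction
$\nu(h,d)\leq\sum_{k\leq d}2^k\binom hk\leq e^2h^d$.
\end{proof}

For $a\neq0$ with $a(N)=0$, let $\cD(a)=\{S\in\cP:a(S)\neq0\}$. As
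$a(S^c)=-a(S)$, this family is a union of complementary pairs, and $a$ is
negative on exactly one member of each.

\begin{lemma}\label{lem:LO}
If $a$ has two nonzero coordinates, $\cD(a)$ consists of $M$ complementary
pairs. Otherwise it consists of at least $5M/4$ complementary pairs.
\end{lemma}

\begin{proof}
In the first case $a$ is a multiple of some $e_i-e_j$, and $\cD(a)$ is the
family of the $2^{n-1}$ coalitions that {\it separate} $i$ and $j$, i.e.,
contain exactly one of them. If $a$ has $k\geq3$ nonzero coordinates, Erd\H os'
inequality \cite{erd45} says that the proportion of sets $S$ with $a(S)=0$ is
at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}$, which is at most $3/8$.
\end{proof}

\subsection{Proportion of faces with a non-singleton core}

\begin{theorem}\label{th:faces}
As $n\to\infty$,
\[
|\cF_n|\sim2^{2^n-2},\qquad|\cF_n^{<n}|\sim\binom n2 2^{2^{n-1}-2},\qquad
\varphi_n\sim\binom n2 2^{-2^{n-1}}.
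\]
\end{theorem}

\begin{proof}
By Stiemke's theorem \cite{sti15}, if no combination of finitely many vectors
with positive coefficients vanishes, then some linear form is nonnegative on
all of them and positive on one. Let $U\subseteq\cP$ be nonempty and not
balanced, and apply this to the vectors $\one^S$, $S\in U$, modulo $\one^N$. We
get $a\neq0$ with $a(N)=0$ such that $U$ is disjoint from $\{S:a(S)<0\}$. By
Lemmas~\ref{lem:signs} and~\ref{lem:LO}, this happens for a proportion at most
$2^{n^2+3-M}$ of the $2^{2^n-2}$ subfamilies of $\cP$. The first formula
follows from Theorem~\ref{th:known1}.

A balanced or empty family $U$ has rank less than $n$ if and only if
$U\cap\cD(a)=\varnothing$ for some $a\neq0$ with $a(N)=0$. For $a=e_i-e_j$,
merging the players $i$ and $j$ shows that there are exactly $|\cF_{n-1}|$ such
families. By the same two lemmas, the vectors $a$ with at least three nonzero
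coordinates account for at most $2^{n^2+3}\,2^{3\cdot2^{n-3}}$ families. A
family counted for two different pairs $\{i,j\}$ is among the latter, as is
seen by combining the two vectors. Therefore
\[
|\cF_n^{<n}|=\binom n2|\cF_{n-1}|+O\big(n^2\,2^{n^2+3\cdot2^{n-3}}\big),
\]
which gives the other two formulas.
\end{proof}

\begin{corollary}\label{cor:kappa}
For arbitrary distributions and weights, $\kappa_n=o(2^{2^{n-1}}/n^2)$ implies
$P_n\to0$. This becomes false if $o$ is replaced by $O$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:kappa}. Since
$C(w+w')\supseteq C(w)+C(w')$, each face in $\cF_n^{<n}$ has a game with a
non-singleton core in its relative interior. Choose one in each face and give
them equal probabilities. Then $P_n=1$ and $\kappa_n=1/\varphi_n$.
\end{proof}

The next result shows that NEFPC excludes a very natural model.

\begin{proposition}\label{prop:nefpc}
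If $v$ is uniform on $[-L,L]^{2^n-1}$, there is $c>0$ such that
$\kappa_n\geq\exp(c2^n)$ for all large $n$ and all weights.
\end{proposition}

\begin{proof}
Let $U$ be the family of the face containing $v^*$ in its relative interior.
Since $\cA$ is balanced or empty, and $x(S)=v^*(S)$ on $\cA$ for $x\in C(v^*)$,
we have $\cA\subseteq U$. So $U$ meets each complementary pair with
$v(S)+v(S^c)>v(N)$. With probability $1/20$ we have $v(N)\leq-0.9L$. Given such
a value, the pairs violate this inequality independently, with probability at
most $1.1^2/8<1/6$. Hence, with probability at least $1/20-o(1)$, the family
$U$ misses at most one fifth of the pairs.

A uniformly random subfamily of $\cP$ misses each pair with probability $1/4$.
By Hoeffding's inequality, at most $2^{2^n-2}\exp(-c'2^n)$ families miss so few
pairs, for some $c'>0$. The claim follows from $|\cF_n|\sim2^{2^n-2}$.
\end{proof}

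\section{On the probability of a singleton core for arbitrary
distributions}\label{sec:general}

From now on $v(N)=\alpha$, and the values $v(S)$, $S\in\cP$, are independent
copies of a real random variable $X$. We put
\[
F(t)=\Pr(X\leq t),\qquad b=\sup\{t:F(t)<1\},\qquad
\rho=\sup_{t\in\RR}F(t)F(\alpha-t).
\]
As $\rho\leq F(\alpha/2)$, we have $\rho<1$ when $\alpha<2b$. We begin with
this case, where complementary pairs suffice.

\subsection{A bound from complementary pairs}

The dependence of $x$ on $v$ is handled by conditioning on a few tight
constraints, as is customary for random convex programs \cite{caca06}.

\begin{proposition}\label{prop:pairs}
Let $q>n\geq5$. The following event has probability at most
$2^{2n^2}\rho^{q-n}$: there are an efficient $x$ and a family $\cD(a)$ with at
least $q$ complementary pairs such that $x(S)\geq v(S)$ for all $S\in\cD(a)$.
In particular, for all weights,
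\begin{equation}\label{eq:upper}
P_n\leq2^{2n^2}\rho^{M-n}.
\end{equation}
\end{proposition}

\begin{proof}
Fix one of the at most $2^{n^2+3}$ families $\cD=\cD(a)$. Suppose that the
polyhedron of efficient vectors with $x(S)\geq v(S)$, $S\in\cD$, is nonempty. A
minimal face of it is an affine space
\[
\{x:x(N)=\alpha,\ x(S)=v(S)\text{ for }S\in\cI\},
\]
where $\cI\subseteq\cD$ and the vectors $\one^N$ and $\one^S$, $S\in\cI$, are
linearly independent. There are at most $2^{n(n-1)}$ choices for $\cI$.

Fix $\cI$ and condition on the values of the pairs that meet it. This
determines the point $x$ of least norm in the affine space. At least $q-n$
pairs of $\cD$ remain. Each of them satisfies both its inequalities at $x$ with
probability $F(x(S))F(\alpha-x(S))\leq\rho$, independently of the others. A
union bound gives the first claim. Inequality \eqref{eq:upper} follows from
Lemmas~\ref{lem:active}(ii) and~\ref{lem:LO}.
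\end{proof}

\begin{remark}
Identical distributions play no role in this proof. It is enough that the
couples $(v(S),v(S^c))$ of different pairs be independent and satisfy
$\Pr(v(S)\leq t,\,v(S^c)\leq\alpha-t)\leq\rho$ for all $t$.
\end{remark}

\subsection{A bound for large values of $v(N)$}

When $\alpha\geq2b$, no complementary pair is worth more than $N$, and another
argument is needed. For an efficient $x$, put
\begin{equation}\label{eq:m}
S_0=\{l:x_l<0\},\qquad m=-x(S_0).
\end{equation}
Then $\|x\|_1=\alpha+2m$, and for every $T\subseteq N$,
\begin{equation}\label{eq:flip}
x(S_0\triangle T)=-m+\sum_{l\in T}|x_l|.
\end{equation}
We call a player $l$ {\it light} if $|x_l|\leq2(\alpha+2m)/n$. At least half of
the players are light.

\begin{proposition}\label{prop:bounded}
Suppose $0<b<\infty$. Let $3\leq k\leq n/8$ be an integer and
$q=\binom{\lfloor n/2\rfloor-1}{k}-2$. With probability at least
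$1-2^{2n^2+6}F(3b/4)^q$, the core $C(v^*)$ is a singleton for all weights and
all $\alpha\leq bn/(8k)$.
\end{proposition}

\begin{proof}
By scaling we may assume $b=1$. As $x$ and $a$ range over $\RR^n$, the family
\[
\cD(x,a)=\{S\in\cP:x(S)\leq3/4,\ a(S)\neq0\}
\]
takes at most $2^{2n^2+6}$ values. So, with the stated probability, all values
on $\cP$ are at most 1 and each family $\cD(x,a)$ with at least $q$ members has
a member worth more than $3/4$. We assume this.

Suppose that $C(v^*)$ is not a singleton. Take $x\in C(v^*)$, and $a$ as in
Lemma~\ref{lem:active}(ii). No member of $\cD(x,a)$ is active, so
$|\cD(x,a)|<q$. Below, $T$ ranges over the sets of $k$ light players. They
satisfy $\sum_{l\in T}|x_l|\leq1/4+m/2$.

Suppose that $a_i\neq0$ and $|x_i|\leq(1+m)/2$. For $T\not\ni i$, both
$S_0\triangle T$ and $S_0\triangle(T\cup\{i\})$ receive at most $3/4$ by
\eqref{eq:flip}, and $a$ is nonzero on one of them. This gives
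$|\cD(x,a)|\geq q$, a contradiction. Hence $|x_i|>(1+m)/2$ on the support of
$a$. In particular the support contains no light player, and at most one player
of $S_0$. If it contained one, we would have $a(S_0\triangle T)=a(S_0)\neq0$
for all $T$, and again $|\cD(x,a)|\geq q$. We conclude that
\[
a_i\neq0\quad\Longrightarrow\quad x_i>(1+m)/2 .
\]

The sets $S_0\triangle T$ also show that $|\cD(x,\one^N)|\geq q$. So $\cA$ is
nonempty, hence balanced, and some active $S$ meets the support of $a$. As
$a(S)=0$, it contains two players of the support. Then
$x(S)>(1+m)-m\geq v(S)$, which is impossible for an active coalition.
\end{proof}

\subsection{A zero-one law}

We can now settle the case of a fixed $\alpha$ for every distribution.

\begin{theorem}\label{th:general}
Fix the distribution of $X$ and $\alpha\in\RR$.
\begin{enumerate}
\item[(i)] Suppose that $b>\min(0,\alpha)$, or that $\alpha=0$ and
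$\Pr(X=0)>0$. Then there is $c>0$ such that $P_n\leq\exp(-2^{cn})$ for all
large $n$ and all weights.
\item[(ii)] Otherwise, $v$ is almost surely balanced with a core of dimension
$n-1$, so that $P_n=1$ for all $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $b=\infty$, use \eqref{eq:upper}. If $0<b<\infty$, use
Proposition~\ref{prop:bounded} with $k=\lfloor\eps n\rfloor$, where
$0<\eps\leq1/8$ and $8\eps\alpha\leq b$. Then $q$ grows exponentially with $n$.

If $\alpha<b\leq0$, consider the game $w(S)=v(S^c)-\alpha$, for which
$w(N)=-\alpha$, with weights $\gamma_{S^c}$. For efficient $x$ we have
$w(S)+x(S)=v(S^c)-x(S^c)$, so $C(w^*)=-C(v^*)$ by Theorem~\ref{th:known2}. The
values of $w$ have essential supremum $b-\alpha>0$, and the previous case
applies.

There remains the case $\alpha=b=0$ with $\Pr(X=0)>0$. Here $0\in C(v)$ and
$v^*=v$. A nonzero $a\in C(v)$ forces $v(S)<0$ on the family $\{S:a(S)<0\}$.
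Lemmas~\ref{lem:signs} and~\ref{lem:LO} give $P_n\leq2^{n^2+3}\Pr(X<0)^M$.

(ii) Almost surely $v(S)<\alpha|S|/n$ for all $S\in\cP$. So every efficient
vector close to the equal division belongs to $C(v)$.
\end{proof}

\begin{corollary}
If all the $2^n-1$ values of $v$, including $v(N)$, are independent with a
fixed atomless distribution, then $P_n\to0$ for any sequence of weights.
\end{corollary}

\begin{proof}
Almost surely $v(N)<b$. Condition on $v(N)$, and apply
Theorem~\ref{th:general}(i) and dominated convergence.
\end{proof}

This covers the model of Proposition~\ref{prop:nefpc}, for which NEFPC fails.

\section{Asymptotic value of the probability}\label{sec:sharp}

In this section $\alpha=0$, all weights equal 1, and $F$ is continuous. We put
\[
\psi(t)=F(t)F(-t),\qquad p=1-F(0),\qquad\sigma^2=\operatorname{Var}(X_+),
\]
so that $\rho=\max\psi$. We call $X$ {\it regular} if:
\begin{itemize}
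\item all moments of $X_+$ are finite;
\item $F$ has a positive continuous derivative $f$ near 0;
\item $\psi$ attains its maximum only at 0, and
$\log\psi(t)=\log\rho-\beta t^2+O(|t|^3)$ as $t\to0$, with $\beta>0$.
\end{itemize}
In this case $\rho=F(0)^2\in(0,1)$. All normal distributions are regular, and
so are the uniform distributions on intervals with 0 in their interior.

We shall see that a non-singleton core is typically due to two players that no
active coalition separates. We first study this event for players 1 and 2.

\subsection{Merging two players}

Let $R=N\setminus\{1,2\}$, which has $M$ subsets. Each efficient vector can be
written in a unique way as
\[
x=\big(t-y(R)/2,\ -t-y(R)/2,\ y\big),\qquad t\in\RR,\ y\in\RR^R .
\]
For $T\subseteq R$, put $z_T=y(T)-y(R)/2$, $X_T=v(T\cup\{1\})$ and
$X'_T=v((T\cup\{1\})^c)$. Then $g(x)=g_0(y)+g_1(t,y)$, where
\begin{align*}
g_0(y)&=\sum_{\varnothing\neq T\subseteq R}
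\Big[(v(T)-y(T))_+^2+(v(T^c)+y(T))_+^2\Big],\\
g_1(t,y)&=\sum_{T\subseteq R}\Big[(X_T-t-z_T)_+^2+(X'_T+t+z_T)_+^2\Big].
\end{align*}
These two functions involve disjoint sets of values of $v$. The first one is
the function $g$ of the game with $n-1$ players obtained by merging 1 and 2.
The second one vanishes if and only if $Z\leq t\leq-Z'$, where
$Z=\max_T(X_T-z_T)$ and $Z'=\max_T(X'_T+z_T)$. For a fixed $y$, put
\[
\Pi(y)=\Pr(Z+Z'<0)=\Pr(Z+Z'\leq0).
\]
Let $E_{ij}$ be the event that $C(v^*)$ is not a singleton and no active
coalition separates $i$ and $j$.

\begin{lemma}\label{lem:merge}
Condition on the values appearing in $g_0$. If $g_0$ has a unique minimizer
$y$, then $E_{12}$ has conditional probability $\Pi(y)$.
\end{lemma}

\begin{proof}
On $E_{12}$, both $g_1$ and its gradient vanish at a minimizer $(t,y')$ of $g$.
So $\nabla g_0(y')=0$, whence $y'=y$ and $Z+Z'\leq0$. Conversely, if $Z+Z'<0$,
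all the points $(t,y)$ with $Z\leq t\leq-Z'$ minimize $g$, and $E_{12}$ holds.
\end{proof}

To locate $y$ we use the convexity argument familiar from the theory of
$M$-estimators (see \cite{pol91}). Let $J$ be the all-ones matrix on $R$, and
define $s=M^{-2/5}$,
\[
W=\sum_{\varnothing\neq T\subseteq R}\big(v(T)_+-v(T^c)_+\big)\one^T,\qquad
\Sigma=\sum_{T\subseteq R}\one^T(\one^T)^\top=\frac M4(I+J),
\]
and $\hat y=(2p\Sigma)^{-1}W$.

\begin{lemma}\label{lem:linear}
Suppose that $p>0$ and that all moments of $X_+$ are finite. There is an event
$G$, determined by the values appearing in $g_0$, such that
$\Pr(G^c)=O(M^{-K})$ for every fixed $K$, and on which, for large $n$:
\begin{enumerate}
\item[(i)] $g_0$ has a unique minimizer $y$, and $\|y\|_1\leq s$;
\item[(ii)] if $X$ is regular, $M\|y\|^2=M\|\hat y\|^2+o(1)$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrices
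\[
A^{\pm}=\sum_{\varnothing\neq T\subseteq R}
\big(1_{v(T)>\mp s}+1_{v(T^c)>\mp s}\big)\one^T(\one^T)^\top,
\]
whose means are $2\Pr(X>\mp s)\Sigma$. Note that $\EE W=0$. Let $G$ be the
event that all entries of $W$, $A^+$ and $A^-$ are within $M^{11/20}$ of their
means. Each of these $O(n^2)$ entries is a sum of at most $M$ independent
variables with bounded moments, so its central moment of order $2h$ is
$O(M^h)$ for every fixed integer $h$. Markov's inequality gives the bound on
$\Pr(G^c)$.

If $|w|\leq s$, then $(u-w)_+=u_+-\vartheta w$ for some $\vartheta$ between
$1_{u>s}$ and $1_{u>-s}$. Hence, on the ball $\|y\|_1\leq s$,
\[
\tfrac12\nabla g_0(y)=A(y)y-W,\qquad A^-\preceq A(y)\preceq A^+,
\]
where $\preceq$ is the usual order on symmetric matrices. Since
$\Sigma\succeq\frac M4I$, on $G$ we get
\[
(1-\eps)2p\Sigma\preceq A^-\preceq A^+\preceq(1+\eps)2p\Sigma,\qquad
\eps=O\big(F(s)-F(-s)+nM^{-9/20}\big)=o(1).
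\]
If $\|y\|_1=s$, then $M\|y\|\geq M^{3/5}/\sqrt n$, whereas
$\|W\|\leq\sqrt n\,M^{11/20}$. So $y\cdot\nabla g_0(y)>0$ on the boundary of
the ball. By convexity, $g_0$ attains its minimum, and only inside the ball. It
is strictly convex there, because the terms with a value above $s$ form a
quadratic function with Hessian $2A^-\succ0$. This proves (i).

The minimizer satisfies $y-\hat y=A(y)^{-1}(2p\Sigma-A(y))\hat y$. As
$\Sigma\preceq nMI$, we obtain $\|y-\hat y\|=O(n\eps)\|\hat y\|$. Moreover
$M\|\hat y\|^2=O(nM^{1/10})$ on $G$, and $\eps=O(M^{-2/5})$ when $X$ is
regular. This proves (ii).
\end{proof}

\subsection{Two Gaussian integrals}

\begin{lemma}\label{lem:Pi}
Let $X$ be regular. Then $\Pi(y)\leq M\rho^{M-1}$ for all $y$. Moreover,
uniformly for $\|y\|_1\leq s$,
\[
\rho^{-M}\,\Pi(y)=(1+o(1))\,\frac{f(0)}{F(0)}\sqrt{\frac{\pi M}{\beta}}\;
e^{-\beta M\|y\|^2/4}+O\big(Me^{-\beta M^{1/5}/3}\big).
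\]
\end{lemma}

\begin{proof}
Decomposing according to the set $T$ attaining the maximum in $Z$, and to the
value $u$ of $X_T$, we get
\[
\Pi(y)=\sum_{T\subseteq R}\int F(-u)\prod_{T'\neq T}\psi(u-z_T+z_{T'})\,dF(u).
\]
This gives the first claim. Now let $\|y\|_1\leq s$. The $z_T$ are the $M$
numbers $\frac12\sum_{l\in R}\pm y_l$, so
\[
|z_T|\leq s/2,\qquad\sum_Tz_T=0,\qquad\sum_Tz_T^2=M\|y\|^2/4 .
\]

If $|u|>2s$, all arguments of $\psi$ exceed $s$ in absolute value. As $\psi$ is
continuous and vanishes at infinity, regularity shows that each factor is at
most $\rho e^{-\beta s^2/2}$ for large $n$. This range gives the error term.

If $|u|\leq2s$, all arguments are at most $3s$ in absolute value. Since
$Ms^3\to0$, the product equals
\[
(1+o(1))\,\rho^{M-1}\exp\big(-\beta M(u-z_T)^2-\beta M\|y\|^2/4\big).
\]
Since $s\sqrt M\to\infty$, the integral of $F(-u)f(u)e^{-\beta M(u-z_T)^2}$
over $|u|\leq2s$ is $(1+o(1))F(0)f(0)\sqrt{\pi/(\beta M)}$. It remains to sum
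over $T$ and to use $\rho=F(0)^2$.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $X$ be regular and $\tau=\beta\sigma^2/p^2$. Then
$\EE\,e^{-\beta M\|\hat y\|^2/4}\sim(1+\tau)^{-(n-3)/2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of the difference of two independent
copies of $X_+$, so that $\log\chi(w)=-\sigma^2w^2+O(|w|^3)$ near 0. Let
$\zeta$ be an independent standard Gaussian vector in $\RR^R$, and
$\omega=\sqrt{\beta M/2}\,(2p\Sigma)^{-1}\zeta$. Integrating in the two
possible orders,
\[
\EE\,e^{-\beta M\|\hat y\|^2/4}=\EE\,e^{\mathrm i\,\omega\cdot W}
=\EE\prod_{T\subseteq R}\chi(\omega(T)).
\]
The event $\|\zeta\|>n$ has probability $O(e^{-n^2/5})$. Outside it,
$\omega(T)=O(n^{3/2}M^{-1/2})$, so the product equals
\[
(1+o(1))\,e^{-\sigma^2\omega^\top\Sigma\omega}
=(1+o(1))\exp\Big(-\frac\tau2\,\zeta^\top(I+J)^{-1}\zeta\Big).
\]
The eigenvalues of $I+J$ are 1, with multiplicity $n-3$, and $n-1$. Hence the
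last exponential has mean $(1+\tau)^{-(n-3)/2}(1+\frac{\tau}{n-1})^{-1/2}$,
compared with which $e^{-n^2/5}$ is negligible.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{th:sharp}
Let $v(N)=0$ and let all weights be equal.
\begin{enumerate}
\item[(i)] For every continuous $F$, we have $P_n=(\rho+o(1))^{2^{n-2}}$.
\item[(ii)] If $X$ is regular, then
\[
P_n\sim\binom n2\,\frac{f(0)}{F(0)}\sqrt{\frac{\pi\,2^{n-2}}{\beta}}\,
\Big(1+\frac{\beta\sigma^2}{p^2}\Big)^{-(n-3)/2}F(0)^{2^{n-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The upper bound is \eqref{eq:upper}, which also settles the case $\rho=0$.
If $p=0$, then $\rho=1$, and $P_n=1$ by Theorem~\ref{th:general}(ii).
Otherwise, choose $t$ with $\psi(t)=\rho$, and $K$ with $F(K)>F(0)$. With
probability at least $F(K)^{2M}$, all values appearing in $g_0$ are at most
$K$. Given this, Lemma~\ref{lem:linear}(i) applies to their conditional
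distribution. For $\|y\|_1\leq s$ we have
$\Pi(y)\geq\prod_T\psi(t+z_T)=(\rho-o(1))^M$. By Lemma~\ref{lem:merge},
$\liminf P_n^{1/M}\geq F(K)^2\rho$, and we let $K\to\infty$.

(ii) Let $E_*$ be the event that some $a$ with $a(N)=0$ and at least three
nonzero coordinates vanishes on $\cA$. By Lemma~\ref{lem:LO} and
Proposition~\ref{prop:pairs}, $\Pr(E_*)\leq2^{O(n^2)}\rho^{5M/4}$. Outside
$E_*$, the events $E_{ij}$ are disjoint, and by Lemma~\ref{lem:active}(ii)
their union is the event that $C(v^*)$ is not a singleton. Hence
\[
\Big|P_n-\binom n2\Pr(E_{12})\Big|\leq2^{O(n^2)}\rho^{5M/4}.
\]

We split $E_{12}$ into three parts. First, $g_0$ has several minimizers with
probability at most $2^{O(n^2)}\rho^{M/2}$, by \eqref{eq:upper} for $n-1$
players. The event that $g_1$ has a zero contains $E_{12}$, is independent of
$g_0$, and has probability at most $2^{O(n^2)}\rho^M$ by
Proposition~\ref{prop:pairs}. This part contributes at most
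$2^{O(n^2)}\rho^{3M/2}$.

Second, suppose that the minimizer is unique but $G$ fails. By
Lemmas~\ref{lem:merge} and~\ref{lem:Pi}, this part contributes at most
$M\rho^{M-1}\Pr(G^c)$, which is $O(M^{-K}\rho^M)$ for every $K$.

Third, by Lemmas~\ref{lem:merge} to~\ref{lem:laplace}, for every $K$,
\[
\rho^{-M}\Pr(E_{12}\cap G)=(1+o(1))\frac{f(0)}{F(0)}\sqrt{\frac{\pi M}{\beta}}
\,(1+\tau)^{-(n-3)/2}+O(M^{-K}).
\]
As $(1+\tau)^{-n/2}$ is bounded below by a fixed power of $M$, and $\rho<1$,
all error terms are negligible.
\end{proof}

\begin{example}
Let $X$ be uniform on $[-L,L]$. By scaling, $P_n$ does not depend on $L$, so we
take $L=1$. Then $f(0)=F(0)=p=1/2$, $\psi(t)=(1-t^2)_+/4$, $\beta=1$ and
$\sigma^2=1/6-1/16=5/48$. Hence $1+\tau=17/12$, and we obtain
\eqref{eq:uniform}. Table~\ref{tab:1} compares this formula with the
simulations. Note that $P_n/\varphi_n$ grows exponentially, so that the
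proportion of faces does not give the order of magnitude of $P_n$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{|l|cccc|}
\hline
$n$ & 3 & 4 & 5 & 6\\
\hline
Frequency in \cite[Section 4.1]{gglm26}, $L=10$ & 0.331 & 0.059 & 0.001 & 0.000\\
Right-hand side of \eqref{eq:uniform} & 0.47 & 0.070 & 0.00054 & $1.5\cdot10^{-8}$\\
\hline
\end{tabular}
\caption{Observed and asymptotic values of $P_n$.}\label{tab:1}
\end{table}

\section{On the worth of the grand coalition}\label{sec:threshold}

In this section $X$ is uniform on $[-1,1]$ and all weights equal 1. We draw the
values $v(S)$, $S\in\cP$, once, and let $\alpha=v(N)$ range over $\RR$. Put
\[
\alpha^*=\sum_{l\in N}\max\big(v(\{l\}),1/2\big).
\]
If $\alpha>\alpha^*$, the vector
$x_l=\max(v(\{l\}),1/2)+(\alpha-\alpha^*)/n$ satisfies all core inequalities
strictly. So $v$ is balanced and its core has dimension $n-1$. We show that
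$C(v^*)$ is a singleton as soon as $\alpha$ is slightly smaller than
$\alpha^*$.

\subsection{Typical games}

Let $\cH_k(\theta)$ be the family of coalitions of size $k$ with
$v(S)>1-2\theta$. It contains each of them with probability $\theta$. We regard
$\cH_2(\theta)$ as a graph on $N$. Put
\[
\theta_0=n^{-4/5},\qquad\eta=n^{-1/20},\qquad N_0=\{l:v(\{l\})<0\}.
\]
We call the values $(v(S))_{S\in\cP}$ {\it typical} if the following hold for
$2\leq k\leq24$ and $\theta_0\leq\theta\leq1$.
\begin{enumerate}
\item[(T1)] Each player belongs to $\theta\binom{n-1}{k-1}$ members of
$\cH_k(\theta)$, up to an error $\eta\theta n^{k-1}$, and has at least
$\theta n/3$ neighbors in $N_0$ in the graph $\cH_2(\theta)$.
\item[(T2)] Each $Q\subseteq N$ includes $\theta\binom{|Q|}{k}$ members of
$\cH_k(\theta)$, up to an error $\eta\theta n^{k-1}|Q|$.
\item[(T3)] The game is not balanced when $\alpha\leq\alpha^*-n^{9/20}$.
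\end{enumerate}

\begin{lemma}\label{lem:typical}
The values are typical with probability tending to 1.
\end{lemma}

\begin{proof}
The set $N_0$ is independent of the families $\cH_k(\theta)$, and
$|N_0|/n\to1/2$ in probability. Let $\theta\geq\theta_0/2$ be a multiple of
$1/n$. As $\eta^2\theta_0n=n^{1/10}$, Chernoff's inequality shows that a count
deviates by half the allowed error with probability at most
$2\exp(-cn^{1/10})$ in (T1), and at most $2\exp(-cn^{1/10}|Q|)$ in (T2), for
some $c>0$. In the same way, given $|N_0|\geq0.45n$, a player has fewer than
$0.4\,\theta n$ neighbors in $N_0$ with probability at most $\exp(-cn^{1/5})$.
There are at most $n^j$ sets $Q$ of size $j$, so a union bound applies. The
other values of $\theta$ follow by monotonicity, since $1/n=o(\eta\theta_0)$.

For (T3), consider the players with $v(\{l\})\leq1/2$. Match the first
unmatched one with the unmatched one that gives the most valuable pair, and
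repeat. Each step inspects new values, and with $j$ candidates the chosen pair
has expected worth $1-2/(j+1)$. Completing with singletons, we get a partition
of $N$ of total worth $\alpha^*-\Delta$, where $\Delta\geq0$ and
$\EE\Delta=O(\log n)$. Markov's inequality concludes.
\end{proof}

\subsection{The core of the closest game for typical values}

\begin{proposition}\label{prop:typical}
For $n$ large enough, typical values and
$n/24\leq\alpha\leq\alpha^*-n^{9/20}$, the core $C(v^*)$ is a singleton.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples for infinitely many $n$. Write
$\alpha=c_nn$, and pass to a subsequence with $c_n\to c\in[1/24,1]$. Take
$x\in C(v^*)$, take $\lambda$ and $a\neq0$ as in Lemma~\ref{lem:active}, and
$m$ as in \eqref{eq:m}. By (T3), $\lambda>0$. Let $x^0=c_n\one^N$, and let $k$
be the least positive integer with $(k+1)c\geq1$. We first show that
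\begin{equation}\label{eq:apriori}
m\leq104,\qquad\lambda=o(n^k).
\end{equation}

For a set $T$ of 25 light players and $n\geq200$, \eqref{eq:flip} gives
$x(S_0\triangle T)\leq50-m/2$. If $m>104$, all these sets that belong to $\cP$
have excess at least 1, so $g(x)\geq\binom{\lceil n/2\rceil}{25}-2$. This
contradicts $g(x)\leq g(x^0)=O(n^{23})$.

Next let $x'=(c-\eps)\one^N$, with $\eps>0$ small and fixed. We have
$r_S(x')=0$ if $|S|\geq k+2$, and $r_S(x')\leq(k+1)\eps$ if $|S|=k+1$. By
convexity and $\nabla g(x)=-2\lambda\one^N$,
\[
2\lambda(\eps+o(1))n\leq g(x')\leq(k+1)^2\eps^2n^{k+1}+O(n^k).
\]
As $\eps$ is arbitrary, \eqref{eq:apriori} follows.

\medskip\noindent\emph{Case 1: $c<1/2$.}

Here $kc<1$ and $k\leq23$. Let $h$ be the largest integer with $hc\leq1$, so
that $2\leq h\leq24$. For large $n$, only coalitions of size at most $h$
contribute to $\nabla g(x^0)$. Those of smaller size contribute $O(n^{h-2})$ to
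each coordinate. Those of size $h$ contribute to coordinate $i$ the amount
\[
-2\int_{hc_n}^{\infty}\big|\{S\ni i:|S|=h,\ v(S)>t\}\big|\,dt .
\]
By (T1), the coordinates of $\nabla g(x^0)$ therefore differ from each other by
$o(n^{h-1})$. Since $(x-x^0)(N)=0$ and $\|x-x^0\|_1=O(n)$, we get
$\nabla g(x^0)\cdot(x-x^0)=o(n^h)$. The elementary inequality
$(u_+-w_+)^2\leq u_+^2-w_+^2-2w_+(u-w)$ now yields
\[
\sum_{S\in\cP}\big(r_S(x)-r_S(x^0)\big)^2
\leq g(x)-g(x^0)-\nabla g(x^0)\cdot(x-x^0)\leq o(n^h).
\]

Fix a small $\eps>0$ and let $Q=\{l:x_l\leq c-\eps\}$. A member $S\subseteq Q$
of $\cH_h(\eps/4)$ satisfies $v(S)-x^0(S)\geq-\eps/2-o(1)$ and
$x^0(S)-x(S)\geq2\eps-o(1)$. Hence $r_S(x)-r_S(x^0)\geq\eps$. So there are
$o(n^h)$ such members, and $|Q|=o(n)$ by (T2). As $\eps$ is arbitrary and $m$
is bounded,
\[
\|x-x^0\|_1=2\sum_l(c_n-x_l)_+=o(n).
\]
Thus $x_l=c+o(1)$ uniformly on a set $\Lambda$ of $n-o(n)$ players.

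Suppose that $x_i<0$ for some $i$. By (T1), the members of
$\cH_{k+1}((1-kc)/4)$ formed by $i$ and $k$ players of $\Lambda$ number at
least a positive constant times $n^k$. Each has excess at least
$(1-kc)/2-o(1)$, contradicting $\lambda=o(n^k)$. So $x\geq0$.

Let $\theta=(1-2c)/8$, so that $1-2\theta>1/2+c$. An edge $\{i,l\}$ of
$\cH_2(\theta)$ with $x_i\leq1/2$ and $l\in\Lambda$ is active, so that
$a_i+a_l=0$. Hence the sets $\{l\in\Lambda:a_l>0\}$ and
$\{l\in\Lambda:a_l<0\}$ include no edge, and they have size $o(n)$ by (T2). By
(T1), every player then has a neighbor $l\in\Lambda$ with $a_l=0$. It follows
that $a_i=0$ whenever $x_i\leq1/2$. As $x\geq0$, an active coalition contains
at most one player with $x_i>1/2$, so $a$ vanishes on all its members. Since
$\cA$ covers $N$, we get $a=0$, a contradiction.

\medskip\noindent\emph{Case 2: $c\geq1/2$.}

Here $\lambda=o(n)$, so $\delta:=\max(\sqrt{\lambda/n},\theta_0)$ tends to 0.
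Put $u_l=1/2-x_l$. We claim that, for some constant $C\geq1$,
\begin{equation}\label{eq:u}
u_l\leq C\delta\qquad\text{for all }l\in N.
\end{equation}
For $100\delta\leq t<1/2$, let $Q_t=\{l:u_l>t\}$ and
$B_t=\{l\in N_0:u_l<-t\}$, and consider the graph $\cH_2(t/2)$.

Each edge inside $Q_t$ has excess more than $t$, so there are at most
$\lambda|Q_t|/(2t)$ of them. By (T2),
$|Q_t|\leq2\lambda/t^2+o(n)\leq n/5000+o(n)$.

Let $S$ be an active coalition meeting $B_t$. It is not a singleton, because
$B_t\subseteq N_0$. It meets $Q_t$, because otherwise $x(S)>1$. Moreover
$|S\cap B_t|/2-m\leq x(S)<1$, so $|S\cap B_t|\leq210$. Therefore
\[
\lambda|B_t|=\sum_Sr_S|S\cap B_t|\leq210\sum_Sr_S|S\cap Q_t|=210\lambda|Q_t|,
\]
and $|B_t|\leq210|Q_t|\leq n/20$.

A player of $Q_{3t}$ has at least $tn/6$ neighbors in $N_0$. Each one outside
$B_t$ gives an edge of excess more than $t$, so there are at most
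$\lambda/t\leq tn/10^4$ of these. Hence at least $tn|Q_{3t}|/7$ edges join the
disjoint sets $Q_{3t}$ and $B_t$. Applying (T2) to these two sets and to their
union, we get
\[
\frac{tn}{7}|Q_{3t}|\leq\frac t2|Q_{3t}||B_t|+O(\eta tn|Q_t|)
\leq\frac{tn}{40}|Q_{3t}|+O(\eta tn|Q_t|).
\]
So $|Q_{3t}|=O(\eta|Q_t|)$. Starting from $t=100\delta$ and iterating 21 times,
we reach a set of size $O(\eta^{21}n)=o(1)$. This proves \eqref{eq:u}.

We also have $x_l\geq v(\{l\})-\lambda$, because $r_{\{l\}}\leq\lambda$. With
\eqref{eq:u}, this gives $\alpha\geq\alpha^*-n(\lambda+C\delta)$, so
$\lambda+C\delta\geq n^{-11/20}$. This forces $\lambda\geq n^{-11/20}/2$ for
large $n$. Hence
\[
\lambda=n\delta^2,\qquad\theta_0=o(\delta).
\]

By \eqref{eq:u}, active coalitions have at most two players. Let $A$ be the
support of $a$. An active coalition meeting $A$ consists of two players of $A$
on which $a$ has opposite signs. So the excesses of the pairs inside $A$ sum to
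$\lambda|A|/2$. Each active pair belongs to $\cH_2(C\delta)$ and has excess at
most $2C\delta$. By (T2),
\[
n\delta^2|A|/2\leq2C^2\delta^2\big(|A|^2/2+\eta n|A|\big),
\]
so $|A|\geq n/(3C^2)$ for large $n$.

On the other hand, let $H=\{l\in A:u_l>\theta_0\}$. Every edge of
$\cH_2(\theta_0)$ inside $H$ is active. So the two parts of $H$ given by the
sign of $a$ include no such edge, and $|H|=o(n)$ by (T2). The active pairs
inside $A\setminus H$ belong to $\cH_2(\theta_0)$ and have excess at most
$2\theta_0$. Consequently
\[
\lambda|A|/2\leq\lambda|H|+O(\theta_0^2n^2)=o(\lambda n),
\]
so that $|A|=o(n)$. This contradiction ends the proof.
\end{proof}

\subsection{The threshold}

Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{th:threshold}
Let $X$ be uniform on $[-1,1]$ and let all weights be equal. With probability
tending to 1, the core $C(v^*)$ is a singleton simultaneously for all
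$\alpha\leq\alpha^*-n^{9/20}$. Moreover, uniformly in $\alpha\in\RR$,
\[
P_n=\Phi\bigg(\frac{\alpha-9n/16}{\sqrt{13n/768}}\bigg)+o(1)
\]
and
\[
\Pr\big(C(v)=\varnothing\text{ and }C(v^*)\text{ is not a singleton}\big)=o(1).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:bounded} with $k=3$ covers $\alpha\leq n/24$.
Lemma~\ref{lem:typical} and Proposition~\ref{prop:typical} cover the rest of
the first claim. Recall that for $\alpha>\alpha^*$ the game is balanced with a
non-singleton core. Hence both $|P_n-\Pr(\alpha^*<\alpha)|$ and the last
probability in the statement are at most
$\Pr(\alpha\leq\alpha^*<\alpha+n^{9/20})+o(1)$. Now $\alpha^*$ is a sum of $n$
independent copies of $\max(X,1/2)$, which has mean $9/16$ and variance
$1/48-1/256=13/768$. As $n^{9/20}=o(\sqrt n)$, the central limit theorem
concludes.
\end{proof}

The simulations of \cite{gglm26} were also run without the constraint
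$v^*(N)=v(N)$. The theorem covers this variant as well.

\begin{corollary}
Let $X$ be uniform on $[-1,1]$ and $|v(N)|\leq1$. With probability tending to
1, the orthogonal projection $w$ of $v$ on the whole cone $\cBG(n)$ has a
singleton core.
\end{corollary}

\begin{proof}
The game equal to $\min(v(S),|S|/2)$ on $\cP$ and to $n/2$ at $N$ is balanced.
Its squared distance to $v$ is at most $(n/2+1)^2+n$, so $w(N)\leq n/2+O(1)$.
Moreover, $w$ is the closest balanced game to the game obtained from $v$ by
replacing $v(N)$ with $\alpha=w(N)$. Since $\alpha^*/n\to9/16$ in probability,
the first claim of Theorem~\ref{th:threshold} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For independent and identically distributed values, the singleton property of
the least square core needs no concentration condition. When $v(N)$ is fixed,
it holds with probability tending to 1 for all distributions and all weights,
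unless the equal division almost surely satisfies all core inequalities
strictly. For the model simulated in \cite{gglm26}, we have found an equivalent
of the probability of failure. The proof shows that a failure is almost always
due to a single pair of players who can transfer payoff between them without
leaving the core.

Some questions remain open. Theorem~\ref{th:sharp} assumes $v(N)=0$ and equal
weights, and we do not know the exact rate in general.
Theorem~\ref{th:threshold} is proved for the uniform distribution only. For
other bounded distributions with $b>0$, its proof suggests a threshold at
$n\,\EE\max(X,b/2)$. Lastly, we have not decided whether NEFPC holds for
uniform values with $v(N)=0$, although its consequence no longer depends on the
answer.

\end{document}
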